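\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\Dscr}{\mathcal D}
\newcommand{\Fscr}{\mathcal F}
\newcommand{\Mscr}{\mathcal M}
\newcommand{\Oscr}{\mathcal O}
\newcommand{\Xscr}{\mathcal X}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\nn}{\mathfrak n}
\newcommand{\oo}{\mathfrak o}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\title{Involutivity of $p$-support beyond the holonomic case}
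\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$p$-support, involutivity, Gabber's theorem, non-holonomic modules}
\subjclass{16S32}

\begin{document}
\begin{abstract}
The generic $p$-support of a holonomic $\Dscr$-module is known to be
involutive. We prove the same for coherent $\Dscr$-modules of any dimension
whose characteristics are simple or non-resonant, and for those which are
regular along a foliation. For an arbitrary coherent module we bound the
failure of involutivity. The main tool is a sharp form of Gabber's theorem in
characteristic $p$: if the bracket has rank $2r$ on the conormal space of a
component of the support, then the multiplicity of that component is divisible
by $p^r$.
\end{abstract}
\maketitle

\section{Introduction}
Let $N$ be a finitely generated $\Dscr$-module on a smooth affine variety $X$
of dimension $n$ in characteristic zero. Gabber's theorem \cite{Gabber} says
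that the characteristic variety $\Ch(N)\subset T^\ast X$ is involutive,
whatever its dimension.

To a specialization $N_k$ in characteristic $p$, Kontsevich \cite{Ko} attached
a second variety, the \emph{$p$-support} $\Supp N_k\subset T^\ast X_k^{(1)}$.
He conjectured that it is Lagrangian when $N$ is holonomic and the
specialization is generic. This was proved by Bitoun \cite{Bitoun}, and again by
Van den Bergh \cite{VdB} and by Etingof \cite{Et}. All three proofs depend on
holonomicity. In particular \cite{VdB} applies Gabber's trace argument to a
lifting modulo $p^2$. This requires the generic lengths of $N_k$ over the center
to be of the form $bp^n$ with $p\nmid b$, which already fails for $N=\Dscr(X)$.

\medskip

Here we treat modules which need not be holonomic. We say that an irreducible
subvariety $Y$ of a symplectic variety has \emph{defect} $r(Y)=r$ if the Poisson
bracket has rank $2r$ on its generic conormal space. Thus $Y$ is involutive
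exactly when $r(Y)=0$. For a component $V$ of $\Ch(N_k)$ we write $n-\sigma(V)$
for the rank of the $p$-closure of the characteristic foliation of $V$, and we
call $V$ \emph{non-resonant} if $\sigma(V)=0$.

\begin{theorem}\label{intro}
Assume that all non-zero submodules of $N$ have the same dimension~$d$. For a
sufficiently generic specialization the following holds.
\begin{enumerate}
\item Every component $Y$ of the $p$-support satisfies
$r(Y)\le\sigma(V)\le d-n$ for some component $V$ of $\Ch(N_k)$. In particular
the $p$-support is involutive if all components of $\Ch(N_k)$ are non-resonant.
\item The $p$-support is involutive if $N$ has simple characteristics, that is,
if its characteristic cycle is reduced.
\item The $p$-support is involutive if $\Ch(N)$ is the conormal bundle of a
foliation along which $N$ is regular.
\end{enumerate}
\end{theorem}
The case $d=n$ of (1) is Bitoun's theorem. The precise statement, for all
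finitely generated modules and one component at a time, is
Theorem~\ref{main}.

There are two main steps. We first bound the length of $N_k$ over the Azumaya
algebra of differential operators, and separately the index of that algebra, in
terms of the characteristic cycle. We then replace the trace argument by a
divisibility theorem (Theorem~\ref{div}), which is valid for every prime and is
optimal. It rests on a form of Gabber's theorem proved in
Appendix~\ref{appendix}.

We do not settle whether the generic $p$-support of \emph{every} coherent module
is involutive. What remains open is the case of characteristics which are both
multiple and resonant, outside (3). Example~\ref{sharp} shows that in this case
involutivity can fail at a single prime, already in multiplicity two.

\medskip

Several ideas are borrowed. The link between liftings and the Poisson bracket is
due to Belov-Kanel and Kontsevich \cite{BKK}, and its combination with Gabber's
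theorem to Van den Bergh. Bounding lengths by means of good filtrations goes
back to Bitoun. The determinant argument for (3) and Example~\ref{sharp} are
adapted from \cite[\S2.3]{Et}. Divisibility results of Kac--Weisfeiler type were
obtained by Tikaradze \cite{Ti1,Ti2} for quantizations over $k[[h]]$, at closed
points of algebraic symplectic leaves. We need mixed characteristic and
imperfect residue fields, and we use a different method.

\section{The $p$-support of a coherent $\Dscr$-module}
By $\Dscr$ we always mean crystalline differential operators, filtered by order.
Suppose first that $X$ is smooth and affine of dimension $n$ over an
algebraically closed field $k$ of characteristic $p$. Put $A=\Dscr(X)$ and let
$Z$ be its center.

\begin{theorem}[\cite{BMR}]
We have $Z=\Oscr(T^\ast X^{(1)})$ and $\gr Z=(\gr A)^p$, and $A$ is an Azumaya
algebra of rank $p^{2n}$ over $Z$.
\end{theorem}

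The $p$-support $\Supp M$ of a finitely generated $A$-module is its support over
$Z$. Let $Y\subset\Spec Z$ be irreducible and closed, with prime ideal $\pp$.
Besides the defect $r(Y)$, taken for the standard bracket on $Z$, we use two
invariants of $Y$.
\begin{itemize}
\item The central simple algebra $A\otimes_Zk(Y)$ has index $p^{s(Y)}$.
\item The \emph{limit cone} $Y_\infty\subset T^\ast X$ is the zero set of
$\gr\pp\subset\gr A$.
\end{itemize}

Let $V\subset T^\ast X$ be irreducible and involutive of dimension $d$, with
ideal $I_V$. The Hamiltonian vector fields $H_f=\{f,-\}$, $f\in I_V$, act on
$k(V)$. Their field of constants $k(V)^H$ contains $k(V)^p$, and we define
$\sigma(V)$ by
\[
[k(V):k(V)^H]=p^{n-\sigma(V)}.
\]
The derivations of $k(V)$ over $k(V)^H$ form a space of dimension $n-\sigma(V)$,
in which the $H_f$ span a subspace of dimension $2n-d$. Hence
\begin{equation}\label{sigma}
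\sigma(V)\le d-n.
\end{equation}

Now let $X$ be smooth, affine and irreducible over a field $K$ of characteristic
zero, which we may take algebraically closed. Let $N$ be a finitely generated
$\Dscr(X)$-module. Let $N_{\le d}$ be its largest submodule whose characteristic
variety has dimension $\le d$, and put $N^d=N_{\le d}/N_{\le d-1}$. Then $N^d$ is
\emph{pure}: its non-zero submodules all have dimension $d$. We say that a module
is \emph{regular along a foliation} $\Fscr$ if, on some dense open subset of $X$,
it is generated by an $\Oscr$-coherent subsheaf which is stable under $\Fscr$.

Choose a model $(X_R,N_R)$ over a finitely generated subring $R\subset K$. A
\emph{specialization} is a homomorphism from $R$ to an algebraically closed field
$k$ of characteristic $p>0$. We allow ourselves to enlarge $R$. By Chevalley's
theorem, the specializations of the larger ring still cover a dense open subset
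of the original $\Spec R$.

\begin{theorem}\label{main}
Let $N$ be any finitely generated $\Dscr(X)$-module. If $R$ is large enough, then
the following holds for every specialization $R\to k$. Let $Y$ be an irreducible
component of $\Supp N_k$, of dimension $d$, and let $V$ be any irreducible
component of $Y_\infty$. Then $V$ is the specialization of a component of
$\Ch(N^d)$, and:
\begin{enumerate}
\item $r(Y)\le s(Y)\le\sigma(V)\le d-n$;
\item $Y$ is involutive if $V$ has multiplicity one in the characteristic cycle
of $N^d$;
\item $Y$ is involutive if $V$ dominates $X_k$ and $N^d$ is regular along a
foliation of rank $2n-d$.
\end{enumerate}
\end{theorem}

The first inequality in (1) will come from the next result, in which nothing is
assumed to be generic. For modules lifting to all orders it sharpens
\cite[Prop.~4.2]{VdB}, which gives divisibility by $p^{n+1}$ when $r(Y)>0$.

\begin{theorem}\label{div}
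Let $\oo$ be a discrete valuation ring of characteristic zero, with uniformizer
$h$ and algebraically closed residue field $k$ of characteristic $p$. Let $\Xscr$
be smooth and affine of relative dimension $n$ over $\oo$, and let $\Mscr$ be a
finitely generated $\oo$-flat $\Dscr(\Xscr)$-module. If $Y$ is a component of
$\Supp(\Mscr/h\Mscr)$, then the length of $\Mscr/h\Mscr$ over the center at the
generic point of $Y$ is divisible by $p^{n+r(Y)}$.
\end{theorem}

Theorem~\ref{div} is proved in \S\ref{inv}. We first reduce Theorem~\ref{main} to
statements about a single prime.

\begin{proof}[Proof of Theorem~\ref{main}]
A pure module has a good filtration whose associated graded module is pure
\cite[A:IV, Thm.~4.11]{Bj}. Fix such a filtration on every $N^d$. Using generic
flatness and \cite[\S\S9.7, 9.8]{EGA}, enlarge $R$ so that the following holds.
\begin{itemize}
\item $R$ is smooth over $\ZZ$ and the $X_k$ are irreducible.
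\item The $N_{\le d}$ and the good filtrations are defined over $R$, and the
modules $\gr N^d_R$ are $R$-flat.
\item Every $\gr N^d_k$ is pure of dimension $d$. The components of $\Ch(N^d)$
specialize to distinct integral varieties, with unchanged multiplicities.
\item These multiplicities are smaller than all positive residue characteristics
of $R$.
\end{itemize}
Then $N_k$ is an iterated extension of the $N^j_k$, so $Y$ is a component of
$\Supp N^j_k$ for some $j$. The submodule of $N^j_k$ killed by the ideal of $Y$
has support $Y$, and by purity its associated graded module has dimension $j$.
Lemma~\ref{cone} now shows that $j=d$ and that $V$ is a component of
$\Ch(N^d_k)$.

Since $R$ is smooth, $R\to k$ lifts to the ring of Witt vectors $W=W(k)$. The
module $N^d_W$ is a flat lifting of $N^d_k$. So (1) follows from
Corollary~\ref{bound}, and (2) from Proposition~\ref{simple}.

In case (3), $Y$ dominates $X_k^{(1)}$, since a function on $X_k^{(1)}$ which
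vanishes on $Y$ also vanishes on $Y_\infty$. We may therefore replace $X$ by a
dense open subset, chosen before $R$. In this way we arrange that the foliation
has a basis \eqref{basis}, and that $N^d$ is generated by a free
$\Oscr(X)$-submodule $E$ of finite rank, stable under the foliation. In the
notation of \S\ref{inv}, $N^d$ is then a quotient of $\Ind E$. Enlarge $R$ so that
all this is defined over $R$ and the primes up to the rank of $E$ are invertible.
Then $Y$ is a component of maximal dimension of $\Supp\Ind E_k$, and
Proposition~\ref{foliation} applies.
\end{proof}

\section{Lengths and indices}
In this section $X$ is defined over $k$, and no lifting is involved. A tilde
denotes the Rees construction, with parameter $\hbar$. As $\gr Z=(\gr A)^p$, the
ring $\tilde A$ is finite over its finitely generated central subalgebra
$\tilde Z$.

\begin{lemma}\label{cone}
If $Y\subset \Spec Z$ is irreducible of dimension $d$, then $Y_\infty$ is
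non-empty and equidimensional of dimension $d$. For a finitely generated
$A$-module $M$, the variety $\Ch(M)$ is the union of the limit cones of the
components of $\Supp M$.
\end{lemma}
\begin{proof}
The affine domain $\tilde Z/\tilde\pp$ has dimension $d+1$, and its quotient by
$\hbar$ is the non-zero ring $\gr Z/\gr\pp$. Since $\Spec\gr A\to\Spec\gr Z$ is a
homeomorphism, the first claim follows. For a good filtration on $M$, the module
$\tilde M$ is finite over $\tilde Z$, has no $\hbar$-torsion, and satisfies
$\tilde M[\hbar^{-1}]=M[\hbar^{\pm1}]$. So its minimal primes are the $\tilde\pp$,
with $\pp$ a minimal prime of $M$. Now put $\hbar=0$.
\end{proof}

For the rest of the section fix $Y$, with ideal $\pp$ and dimension $d$, and a
component $V$ of $Y_\infty$. Put $s=s(Y)$. If $\dim M\le d$, let $m_V(M)$ be the
length of $\gr M$ over the local ring $O$ of $T^\ast X$ at the generic point of
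$V$. As usual $m_V$ is independent of the good filtration and additive in exact
sequences.

Let $\Sigma$ be the simple $A\otimes_Zk(Y)$-module. It has dimension $p^{n+s}$
over $k(Y)$. Let $S\subset\Sigma$ be a non-zero finitely generated $A$-submodule.
Any two such submodules embed in each other, by multiplication with elements of
$Z\setminus\pp$. So $m_V(S)$ does not depend on $S$, and $m_V(S)\ge1$ by
Lemma~\ref{cone}.

\begin{lemma}\label{length}
Let $\dim M\le d$ and let $\ell$ be the length of $M_\pp$ over $A_\pp$. Then
$\ell\, m_V(S)\le m_V(M)$, and $M_\pp$ has length $\ell p^{n+s}$ over $Z_\pp$.
\end{lemma}
\begin{proof}
All composition factors of $M_\pp$ are isomorphic to $\Sigma$, which gives the
second claim. The preimage in $M$ of a composition series has $\ell$ successive
quotients, each of which is a non-zero finitely generated submodule of $\Sigma$.
Now use additivity.
\end{proof}

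The next result extends the generic splitting theorem of \cite{Bitoun}, which is
the case $d=n$.

\begin{proposition}\label{index}
If $m_V(S)<p$, then $V$ is involutive and $s\le\sigma(V)$.
\end{proposition}
\begin{proof}
Involutivity follows from Proposition~\ref{gabber} applied to the
$\tilde A$-module $\tilde S$. For the inequality we show that the symbols of
endomorphisms of $\Sigma$ yield many functions killed by the $H_f$.

Let $T$ be the completed local ring of $\tilde Z/\tilde\pp$ at the prime below
$V$. It has dimension one and residue field $F=k(V)^p$. If $L$ is a finite
$\tilde A\otimes_{\tilde Z}T$-module without $\hbar$-torsion, then $L/\hbar L$ has
finite length over $O$. This length depends only on $L[\hbar^{-1}]$ and is
additive. For $L=\tilde S\otimes_{\tilde Z}T$ it equals $m_V(S)$.

Let $Q$ be a residue field of the artinian ring $T[\hbar^{-1}]$. It is a complete
discretely valued field containing $k(Y)$, and its valuation ring is finite over
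$T$. The module $\Sigma_Q=\Sigma\otimes_{k(Y)}Q$ is a quotient of
$\tilde S\otimes_{\tilde Z}T[\hbar^{-1}]$. So its length over the central simple
algebra $A\otimes_ZQ$ is at most $m_V(S)<p$. But this length divides
$\dim_Q\Sigma_Q=p^{n+s}$. Hence $\Sigma_Q$ is simple,
$\Delta=\End_{A\otimes Q}(\Sigma_Q)$ is a division algebra, and
$\dim_\Delta\Sigma_Q=p^{n-s}$.

Let $\Lambda$ be the valuation ring of $\Delta$, with uniformizer $\Pi$ and
residue skew field $\bar\Delta$. As $\Lambda$ is finite over $T$, there is a
finite $T$-submodule $L\subset\Sigma_Q$ which spans $\Sigma_Q$ and is stable under
$\tilde A$ and $\Lambda$. It is free of rank $p^{n-s}$ over $\Lambda$. The
$O$-length of $L/\hbar L$ is less than $p$, and hence so is the $O$-length $\mu$
of $L/\Pi L$. Computing the $T$-length of $L/\Pi L$ in two ways gives
\[
\mu p^d=p^{n-s}[\bar\Delta:F].
\]
The skew field $\bar\Delta$ acts on the non-zero $k(V)$-vector space
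$\bar L=(L/\Pi L)\otimes_Ok(V)$, whose dimension is less than $p$. So the degree
of $\bar\Delta$ is less than $p$, and its center $\Gamma$ satisfies
\begin{equation}\label{center}
p^{d-n+s}\mid[\Gamma:F].
\end{equation}
Let $k'$ be a residue field of the commutative algebra generated by $k(V)$ and
$\Gamma$ in $\End\bar L$. Then $[k':k(V)]\le\dim\bar L<p$. In particular $k'$ is
separable over $k(V)$, and the $H_f$, $f\in I_V$, extend uniquely to $k'$.

We claim that they kill $\Gamma$. Lift $\gamma\in\Gamma$ to $\phi\in\Lambda$, and
make $L$ into a module over the polynomial ring $\tilde A[t]$ by letting $t$ act
as $\phi$. Let $\nn$ be the kernel of $(\gr A)[t]\to k'$, $t\mapsto\gamma$. Then
$(L/\hbar L)_\nn$ is non-zero and has length less than $p$. By
Proposition~\ref{gabber} we get $\{\nn,\nn\}\subset\nn$. Choose $P\in\nn$ whose
image in $k(V)[t]$ is a non-zero scalar multiple of the minimal polynomial of
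$\gamma$. For $f\in I_V$ we have $\{f,P\}\in\nn$. Applying $H_f$ to $P(\gamma)=0$
therefore gives $P'(\gamma)H_f(\gamma)=0$. Since $P'(\gamma)\ne0$, the claim
follows.

By separability $k'=k'^p\otimes_Fk(V)$. So the constants of the $H_f$ in $k'$ form
the field $k'^p\otimes_Fk(V)^H$, whose degree over $F$ is
$[k':k(V)]\,p^{d-n+\sigma(V)}$. This field contains $\Gamma$, and \eqref{center}
yields $s\le\sigma(V)$.
\end{proof}

\section{Involutivity and the defect}\label{inv}
We need the congruence
\begin{equation}\label{bkk}
[\partial^p,x^p]\equiv-p\pmod{p^2}
\end{equation}
in the Weyl algebra over $\ZZ$ \cite[Lemma~2]{BKK}. If $x_1,\dots,x_n$ are \'etale
coordinates on $X$, then $Z$ is \'etale over $k[x_i^p,\partial_i^p]$. So a
$k$-linear biderivation on $Z$ is determined by its values on the $x_i^p$ and
$\partial_i^p$. In particular, if $\Xscr$ is a smooth lifting of $X$ over
$W=W(k)$, and $a',b'\in\Dscr(\Xscr)/p^2$ lift $a,b\in Z$, then
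\begin{equation}\label{bracket}
[a',b']=-p\{a,b\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{div}]
Put $X=\Xscr_k$ and $M=\Mscr/h\Mscr$, and let $\pp$ be the ideal of $Y$. The
question is local on $\Xscr$. So we may assume that there are \'etale coordinates
$x_1,\dots,x_n$ and, replacing $x_i$ by $x_i+1$ if necessary, that they are units.
Put $\theta_i=x_i\partial_i$. We use a coordinate form of the local Cartier
transform (compare \cite{OV}).

On $\Dscr(\Xscr)/p$ the commuting derivations $\ad\theta_i$ satisfy
$(\ad\theta_i)^p=\ad\theta_i$, as one checks on the $x_j$ and $\theta_j$. Their
eigenspace decomposition, indexed by $\mathbb F_p^n$, lifts to a decomposition of
the $h$-adic completion of $\Dscr(\Xscr)$ into generalized eigenspaces. Let $B$ be
the summand on which all $\ad\theta_i$ are topologically nilpotent. It is a
subring, and $B/pB$ consists of the polynomials in the $\theta_i$ whose
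coefficients are functions killed by the $\theta_i$. This ring is commutative, so
$[B,B]\subset pB=h^eB$, where $e$ is the ramification index of $\oo$. Moreover
\[
C:=B/hB=\Oscr(X)^p[\theta_1,\dots,\theta_n]
=Z[\theta_1,\dots,\theta_n]/(\theta_i^p-\theta_i-x_i^p\partial_i^p).
\]
Thus $C$ is an \'etale Galois extension of $Z$ with group $\mathbb F_p^n$, which
acts through conjugation by monomials in the $x_i$.

The $x_i^p$ and $\partial_i^p$ lie in $B$. By \eqref{bkk}, the bracket
$h^{-e}[-,-]$ on $C$ therefore restricts to a non-zero scalar multiple of the
standard bracket on $Z$. So there are $2r(Y)$ elements of $\pp$ whose matrix of
brackets has determinant outside $\pp$.

We have $M_\pp=\bigoplus_\qq M_\qq$, where $\qq$ runs over the primes of $C$ above
$\pp$. The monomials in the $x_i$ permute the summands transitively, so the
$M_\qq$ all have the same length $m$ over $C_\qq$. The residue degrees of the
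$\qq$ add up to $p^n$, so $M_\pp$ has length $mp^n$ over $Z_\pp$. Finally
$p^{r(Y)}$ divides $m$, by Proposition~\ref{gabber} applied to $B$ and the
$h$-adic completion of $\Mscr$.
\end{proof}

In the rest of this section $\Xscr$ is smooth and affine over $W$, and
$X=\Xscr_k$.

\begin{corollary}\label{bound}
Let $M$ be the reduction of a finitely generated $W$-flat $\Dscr(\Xscr)$-module.
Let $Y$ be a component of $\Supp M$ of maximal dimension $d$, and let $V$ be a
component of $Y_\infty$ with $m_V(M)<p$. Then $r(Y)\le s(Y)\le\sigma(V)\le d-n$.
\end{corollary}
\begin{proof}
In Lemma~\ref{length} both $\ell$ and $m_V(S)$ lie between $1$ and $p-1$. By
Theorem~\ref{div}, $p^{n+r(Y)}$ divides $\ell p^{n+s(Y)}$, which gives the first
inequality. The other two are Proposition~\ref{index} and \eqref{sigma}.
\end{proof}

\begin{proposition}\label{simple}
Let $M'$ be a finitely generated $\Dscr(\Xscr)/p^2$-module which is flat over
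$W/p^2$, and put $M=M'/pM'$. Let $Y$ be a component of $\Supp M$ of maximal
dimension. If $m_V(M)=1$ for some component $V$ of $Y_\infty$, then $Y$ is
involutive.
\end{proposition}
\begin{proof}
Let $\pp$ be the ideal of $Y$ and $J=\Ann_ZM$. By Lemma~\ref{length}, $M_\pp$ is a
simple $A_\pp$-module, so $J_\pp=\pp Z_\pp$. If $a',b'$ lift $a,b\in J$, then both
map $M'$ into $pM'$, so $[a',b']M'=0$. By \eqref{bracket} and flatness we get
$\{a,b\}\in J$. Since $J$ spans the generic conormal space of $Y$, it follows that
$r(Y)=0$.
\end{proof}

We turn to foliations. On a small enough open set with suitable \'etale
coordinates, a foliation $\Fscr$ of rank $c$ has a basis
\begin{equation}\label{basis}
v_i=\partial_i+\sum_{j>c}a_{ij}\partial_j\quad(1\le i\le c),\qquad[v_i,v_j]=0.
\end{equation}
Let $U\subset\Dscr$ be the subring generated by the functions and the $v_i$. For a
$U$-module $E$ which is free of finite rank over the functions, put
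$\Ind E=\Dscr\otimes_UE$. The monomials in $\partial_{c+1},\dots,\partial_n$ form a
basis of $\Dscr$ as a right $U$-module. So $\Ind$ is exact and
$\gr\Ind E=\Oscr(\Fscr^\perp)\otimes E$, where $\Fscr^\perp$ is the conormal
bundle.

\begin{proposition}\label{foliation}
Suppose that $X$ is irreducible, that \eqref{basis} and $E$ are given on $\Xscr$,
and that $E$ has rank less than $p$. Then every component of $\Supp\Ind E_k$ which
has dimension $2n-c$ and dominates $X^{(1)}$ is involutive.
\end{proposition}
\begin{proof}
If $E$ has rank one this follows from Proposition~\ref{simple}, and only a lifting
modulo $p^2$ is needed. We may replace $X$ by any non-empty affine scheme \'etale
over it, since such a scheme lifts to an \'etale $\Xscr$-scheme. Let $L$ be a
separable closure of $k(X)$, and let $L'$ be its lifting modulo $p^2$ obtained in
this way. Write $U$ and $U'$ for the corresponding rings over $L$ and $L'$. It
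suffices to show that each composition factor of the $U$-module $E_L$ has rank one
and lifts to $L'$.

Let $L_0\subset L$ be the field of constants of the $v_i$. Let $P\subset U$ be the
$L_0$-span of the powers $v_i^{p^j}$, $j\ge0$. The elements of $P$ commute with
each other and act on $L$ as derivations, and $P$ is closed under $p$-th powers.
The subspace $P_0$ of elements which act as zero on $L$ is central in $U$.

Put $\rho=\dim_{L_0}P/P_0$. A basis of $P/P_0$ consists of derivations which are
linearly independent over $L$: commuting a shortest relation, with one coefficient
equal to $1$, with the $v_i$ shows that its coefficients lie in $L_0$. By
Jacobson's theorem \cite{Ja}, $[L:L_0]=p^\rho$ and $U\to\End_{L_0}(L)$ is
surjective. As $U/P_0U$ is spanned over $L$ by $p^\rho$ monomials, we get
$U/P_0U=\End_{L_0}(L)$. So $L$ is the only simple $U$-module on which $P_0$ acts
nilpotently.

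Each $z\in P_0$ acts $L$-linearly on $E_L$. Its eigenvalues lie in $L$, because
the rank is less than $p$. For $\lambda\in L$ the element
$(z-\lambda)^p=z^p-\lambda^p$ is central in $U$, so the $p$-th power of any
lifting is central in $U'$. Let $E'_1$ be an indecomposable summand of the
$U'$-module $E_{L'}$. By Fitting's lemma, each $z\in P_0$ has a single eigenvalue
$\lambda(z)$ on $E_1=E'_1/pE'_1$.

Choose $j>0$ with $j\dim_LE_1\equiv1\pmod p$, and put
$G'=(\det E_1')^{\otimes j}$ and $G=G'/pG'$. The elements of $P$ act on tensor
products by the Leibniz rule. So $z\in P_0$ acts on $G$ as $\lambda(z)$, and it
acts nilpotently on $E_1\otimes G^{-1}$. Hence all composition factors of $E_1$
are isomorphic to $G$, which lifts to $G'$.
\end{proof}

\section{Examples}
\begin{example}
Let $P_1,\dots,P_c\in\Dscr(X)$ be commuting operators whose symbols generate a
radical ideal $I$ of codimension $c$, and put $N=\Dscr(X)/\sum_i\Dscr(X)P_i$. The
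Koszul complex shows that $\gr N=\Oscr(T^\ast X)/I$. So $N$ is pure with simple
characteristics, and its generic $p$-support is involutive.
\end{example}

\begin{example}
On $\mathbb A^c\times\mathbb G_m^l$, with coordinates $x_i,z_j$, let $\Fscr$ be
spanned by
\[
v=\partial_{x_1}+\sum_{j=1}^lx_1^{j-1}z_j\partial_{z_j},\quad
\partial_{x_2},\ \dots,\ \partial_{x_c}.
\]
For $p>l$ and $i\ge1$ the derivation $v^{p^i}$ equals
$\sum_jx_1^{(j-1)p^i}z_j\partial_{z_j}$. The Moore determinant of
$1,x_1,\dots,x_1^{l-1}$ is non-zero, so the $p$-closure of $\Fscr$ has rank
$n=c+l$. The Hamiltonian vector fields on $\Fscr^\perp$ lift those of $\Fscr$, so
$\Fscr^\perp$ is non-resonant. Hence every pure module with characteristic variety
$\Fscr^\perp$ has involutive generic $p$-support, whatever its multiplicity, and
whether or not it is regular along $\Fscr$.
\end{example}

\begin{example}\label{sharp}
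Let $\oo=W[h]$ with $h^2=p$. On $\mathbb A^3_\oo$ consider
\[
P=\partial_x+hx^{p-1}\partial_z,\qquad Q=\partial_y+x^py^{p-1}-hy^{p-1}z.
\]
This is Etingof's non-Lagrangian connection of rank $p$ \cite[\S2.3]{Et}, with the
matrices replaced by generators of a Weyl algebra. We have $[P,Q]=0$. So
$\Mscr=\Dscr/(\Dscr P+\Dscr Q)$ is free of rank one over
$\oo[x,y,z]\langle\partial_z\rangle$, and in particular it is flat. The module
$M=\Mscr/h\Mscr$ is free of rank $p^4$ over the coordinate ring of the variety $Y$
defined by
\[
\partial_x^p=0,\qquad\partial_y^p+(x^p)^p(y^p)^{p-1}-x^p=0.
\]
The bracket of these two equations is a unit, so $r(Y)=1$. The characteristic
cycle of $M$ is a linear space of dimension four, with multiplicity one.

The $r$-th external power of $\Mscr$ over $\oo$ has $n=3r$, $d=4r$, defect $r$ and
generic length $p^{4r}=p^{n+r}$. So Theorem~\ref{div} is optimal for all $p$ and
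$r$. Viewed over $W$, the same module has a reduction modulo $p$ of multiplicity
two. For odd $p$ this shows that all the inequalities in Corollary~\ref{bound} can
be equalities, with any defect. It also shows that multiplicity one cannot be
replaced by two in Proposition~\ref{simple}. Since the module depends on $p$, it
is not a counterexample to generic involutivity.
\end{example}

\appendix
\section{A divisibility form of Gabber's theorem}\label{appendix}
Let $B$ be a ring, $h\in B$ a central non-zero-divisor and $e\ge1$ an integer.
Assume that $[B,B]\subset h^eB$ and that the prime number $p$ lies in $hB$. Then
$C=B/hB$ is commutative, and $h^{-e}[-,-]$ induces a bracket on it.

\begin{proposition}\label{gabber}
Let $\qq$ be a prime of $C$ containing elements $t_1,\dots,t_{2r}$ with
$\det(\{t_i,t_j\})\notin\qq$. Let $M$ be a $B$-module without $h$-torsion such
that $(M/hM)_\qq$ has finite length $m$ over $C_\qq$. Then $p^r$ divides $m$.
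\end{proposition}

In particular $\{\qq,\qq\}\subset\qq$ if $p\nmid m$. The idea is to divide the
$t_i$ by $h^{e/2}$, so that they generate a Weyl algebra. We do this in small
steps. At each step the residue field may grow and the rank of the bracket may
drop, but a drop of $2\delta$ in the rank forces a factor $p^\delta$ in the degree
of the residue field extension.

\begin{proof}
\emph{Step 0: reductions.} We may assume $m>0$. The identity
\begin{equation}\label{power}
[a^q,x]=\sum_{i=1}^q\binom qi(\ad a)^i(x)\,a^{q-i}
\end{equation}
shows that $a^q$ is central in $B/h^jB$ whenever $q$ is a large enough power of
$p$. So we can localize $B/h^jB$ and $M/h^jM$ at $\qq$ by inverting central
elements. Passing to the limit over $j$ preserves the hypotheses. Hence we may
assume that $C$ is local with maximal ideal $\qq$ and that $M$ is $h$-adically
complete.

Put $E=M[h^{-1}]$. A \emph{lattice} is a $B$-submodule $L\subset E$ with
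$h^jM\subset L\subset h^{-j}M$ for some $j$. Every lattice is complete, and $L/hL$
has length $m$. By induction on $m$ we may assume that all lattices are
indecomposable.

Put $w=2\cdot m!$. A \emph{norm} is a function $\nu:E\to\mathbb R\cup\{\infty\}$
such that $\nu(hx)=\nu(x)+w$ and all the sets $\{\nu\ge c\}$, $c\in\mathbb R$, are
lattices. Its finite values fall into at most $m$ classes modulo $w$. The
associated graded module $\gr_\nu E$ has length $m$ as a graded module over
$C[h^{\pm1}]$.

\medskip
\emph{Step 1: stages.} A \emph{stage} consists of a decreasing multiplicative
filtration $(F^a)_{a\in\ZZ}$ of $B[h^{-1}]$, a norm $\nu$ and an even integer
$\epsilon\ge2$, such that $B\subset F^0$, $h^{\pm1}\in F^{\pm w}$,
$[F^a,F^{a'}]\subset F^{a+a'+\epsilon}$, and
\begin{equation}\label{compatible}
\nu(fx)\ge\nu(x)+a\qquad(f\in F^a,\ x\in E).
\end{equation}
Then $G=\gr_FB[h^{-1}]$ is commutative, carries a bracket of degree $\epsilon$, and
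acts on $\gr_\nu E$. The initial stage is $F^a=h^{\lceil a/w\rceil}B$ and
$\epsilon=ew$, with $\nu$ equal to $w$ times the $h$-adic order defined by $M$.

In any stage, a homogeneous $g\in G$ acts on $\gr_\nu E$ either nilpotently or
bijectively. To see this, replace $g$ by $g^wh^{-\deg g}$, so that it is the class
of some $f\in F^0$. Let $L=\{\nu\ge0\}$. By \eqref{power}, a power of $f$ acts
$B$-linearly on $L/h^jL$. The resulting Fitting decompositions are compatible as
$j$ varies, so they decompose $L$. Since $L$ is indecomposable, $f$ is nilpotent or
bijective on $L/hL$. As this module has finite length, the same holds on
$\gr_\nu E$.

Let $\nn\subset G$ be the annihilator of a simple graded submodule of $\gr_\nu E$.
By the above, the homogeneous elements of $\nn$ act nilpotently on $\gr_\nu E$. The
quotient $\kappa=G/\nn$ is a graded field, meaning that its non-zero homogeneous
elements are invertible. It is a domain, and it is free of finite rank
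$[\kappa:\kappa_0]$ over $\kappa_0=(C/\qq)[h^{\pm1}]$.

Call the stage \emph{good} if for some $0\le r'\le r$ the following two conditions
hold:
\begin{itemize}
\item there are $2r'$ homogeneous elements of $\nn$ whose brackets have images
$c_{ij}\in\kappa$ with $\det(c_{ij})\ne0$;
\item $p^{r-r'}$ divides $[\kappa:\kappa_0]$.
\end{itemize}
The initial stage is good, with $r'=r$. We will show that a good stage with
$\epsilon=2$ gives $p^r\mid m$, and that one with $\epsilon>2$ gives a good stage
with $\epsilon-2$. This will finish the proof.

\medskip
\emph{Step 2: changing the norm.} Fix a stage, and let $J^a\subset F^a$ be the
preimage of the degree $a$ part of $\nn$. Then $F^{a+1}\subset J^a$ and
$J^aF^{a'}+F^{a'}J^a\subset J^{a+a'}$. For $0\le b\le1$ call a norm
\emph{$b$-adapted} if it satisfies \eqref{compatible} and
\[
\nu(tx)\ge\nu(x)+a+b\qquad(t\in J^a,\ x\in E).
\]
The norm of the stage is $0$-adapted. We claim that a $1$-adapted norm exists. This
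follows by applying (i) and (ii) below alternately, starting from the norm of the
stage.

\smallskip
(i) \emph{If $b<1$, then $b$ can be increased.} Let $\nu$ be $b$-adapted. An element
$t\in J^a$ induces an operator $\bar t$ of degree $a+b$ on $\gr_\nu E$. Since
$\epsilon>2b$, these operators commute with each other and with $C[h^{\pm1}]$.

They are also nilpotent. For $b=0$ this was shown in Step~1. If $0<b<1$ and
$\bar t^{\,m}\ne0$, then $\nu$ takes values $c+i(a+b)$ for $0\le i\le m$. Two of
them are congruent modulo $w$, so $j(a+b)\in w\ZZ$ for some $1\le j\le m$. This
forces $b\in\ZZ$, a contradiction.

As $\gr_\nu E$ has length $m$, any product of $m$ of these operators vanishes. The
finite values of $\nu$ lie in finitely many cosets of $\ZZ$, so there is a single
$\eta>0$ such that
\[
\nu(u_1\cdots u_mx)\ge\nu(x)+\sum_i(a_i+b)+\eta\qquad(u_i\in J^{a_i},\ x\in E).
\]
Put $b'=\min(1,b+\eta/m)$ and
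\[
\nu'(x)=\inf\Bigl\{\nu(u_1\cdots u_jx)-\sum_i(a_i+b')\ :\ j\ge0,\ u_i\in J^{a_i}\Bigr\}.
\]
Then $\nu-m\le\nu'\le\nu$, and $\nu'$ satisfies \eqref{compatible} because
$J^aF^{a'}\subset J^{a+a'}$. So $\nu'$ is a norm, and it is $b'$-adapted by
construction.

\smallskip
(ii) \emph{$b$ can be rounded up to a multiple of $1/m!$.} Let $\nu$ be $b$-adapted,
and let $c_1<\dots<c_l$ be its values in $[0,w)$, so that $l\le m$. Define
$\nu'(x)=c'_i+jw$ when $\nu(x)=c_i+jw$, with real unknowns $c'_i$. This is a norm
provided that $c'_1\le\dots\le c'_l\le c'_1+w$. These inequalities, and those
expressing that $\nu'$ is $b'$-adapted, all have the form
\[
c'_j-c'_i\ge\alpha+\beta b',\qquad\alpha\in\ZZ,\quad\beta\in\{0,1\}.
\]
They hold for $c'=c$ and $b'=b$. So for given $i,j,\beta$ there is a largest
$\alpha$, and the system is equivalent to a finite one. Such a system is solvable
if and only if the right hand sides have non-positive sum along every cycle of
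distinct indices. Each of these conditions is either independent of $b'$, or bounds
$b'$ from above by a fraction with denominator at most $m$. They therefore remain
true when $b$ is rounded up.

\medskip
\emph{Step 3: the next stage.} Assume that the stage is good, and let $\nu'$ be a
$1$-adapted norm. Let $F'^a$ be the sum of the products $J^{a_1}\cdots J^{a_j}$ with
$j\ge1$ and $\sum_i(a_i+1)\ge a$. This is a multiplicative filtration,
$F^a\subset J^{a-1}\subset F'^a$, and $(F',\nu')$ satisfies \eqref{compatible}. The
Leibniz rule gives
\begin{equation}\label{gaps}
[F'^a,F'^{a'}]\subset F'^{a+a'+\epsilon-2},\qquad
[F^a,F'^{a'}]\subset F'^{a+a'+\epsilon-1}.
\end{equation}
Put $G'=\gr_{F'}B[h^{-1}]$. The natural map $G\to G'$ kills $\nn$, and by
\eqref{gaps} it embeds $\kappa$ in the center of $G'$. Lift the $2r'$ given elements
of $\nn$ to elements of the appropriate $J^{a_i}$, and let $\tau_i\in G'$ be their
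classes in degree $a_i+1$.

Suppose that $\epsilon=2$. Then $[\tau_i,\tau_j]=c_{ij}$ in $G'$. The $G'$-module
$\gr_{\nu'}E$ is free of rank $m/[\kappa:\kappa_0]$ over $\kappa$. Over the fraction
field of $\kappa$ it becomes a representation of the $r'$-th Weyl algebra, which is
Azumaya of rank $p^{2r'}$. So $p^{r'}$ divides $m/[\kappa:\kappa_0]$, and hence
$p^r$ divides $m$.

Suppose that $\epsilon>2$. Then $(F',\nu',\epsilon-2)$ is a stage, with its own
$\nn'$ and $\kappa'\supset\kappa$. By \eqref{gaps} the bracket on $G'$ is
$\kappa$-bilinear, and $\{\tau_i,\tau_j\}=c_{ij}$. Consider the graded homomorphism
\[
\kappa[T_1,\dots,T_{2r'}]\to\kappa',\qquad T_i\mapsto\tau_i.
\]
Let $\mathfrak a$ be its kernel, and let $Q\subset Q_1$ be the fraction fields of
$\kappa$ and of its image. Put $\delta=\dim_{Q_1}\Omega_{Q_1/Q}$. Then
$p^\delta=[Q_1:QQ_1^p]$ divides $[\kappa':\kappa]$.

By the conormal exact sequence, the gradients of the homogeneous elements of
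$\mathfrak a$ span a subspace of codimension $\delta$ in $Q_1^{2r'}$. On this
subspace the alternating form $(c_{ij})$ has rank at least $2r'-2\delta$. For
$f,g\in\mathfrak a$ we have $f(\tau),g(\tau)\in\nn'$ and
\[
\{f(\tau),g(\tau)\}=\sum_{i,j}c_{ij}\,
\frac{\partial f}{\partial T_i}(\tau)\,\frac{\partial g}{\partial T_j}(\tau).
\]
An alternating matrix has non-singular principal submatrices of every even size up
to its rank. So the new stage is good, with $\max(r'-\delta,0)$ in place of $r'$.
\end{proof}

\end{document}
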